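\documentclass[reqno, oneside]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Plane models of double covers]{A short computation of the minimal degree of plane models of double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth curve of genus $g_x$ which doubly covers a smooth curve $Y$ of genus $g_y \ge 2$. Shin bounded the minimal degree of a plane model of $X$ from both sides in terms of $g_x$, $g_y$ and the gonality of $Y$. We give a short self-contained proof of a stronger statement. The lower bound $g_x-2g_y+1+\gon(Y)$ follows from Cramer's rule and needs no condition on $g_x$. The implicit function theorem shows that every double cover with $g_x \ge 6g_y-3+\gon(Y)$ attains it.
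\end{abstract}

\maketitle

\section{Introduction}

All curves in this paper are irreducible and projective over $\CC$. A \emph{plane model} of a smooth curve $X$ is a plane curve birational to $X$, and $s_X(2)$ denotes the least degree of such a model.

Double covers arise naturally in the study of this invariant. A curve of genus $g_x$ satisfies $s_X(2) \le g_x+2$, and Keem and Martens showed that a curve of large genus which comes close to this bound doubly covers a curve of small genus. Coppens and Martens computed $s_X(2)$ for hyperelliptic and bi-elliptic curves; see \cite[\S1]{Shin} for these results. For double covers of hyperelliptic curves see also Harui-Kato-Ohbuchi~\cite{HKO}. For a double cover $f : X \to Y$ of an arbitrary smooth curve of genus $g_y \ge 2$, the main theorem of Shin~\cite{Shin} states that
\begin{align}
s_X(2) &\ge g_x-2g_y+1+\gon(Y) && \text{if } g_x \ge 4g_y-2, \label{eq:shin-lower}\\
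s_X(2) &\le g_x-2g_y-1+2\gon(Y) && \text{if } g_x \ge 8g_y+2. \label{eq:shin-upper}
\end{align}
The proof of \eqref{eq:shin-lower} given there shows that certain pencils on $X$ are primitive, by means of elementary transformations of ruled surfaces and the conductor of a singular model. The proof of \eqref{eq:shin-upper} rests on an existence theorem for pencils due to Keem and Ohbuchi, a dimension theorem of Ballico and Keem, the Castelnuovo-Severi inequality and de Franchis' theorem.

We prove the following, using none of these tools.

\begin{maintheorem}
Let $f : X \to Y$ be a morphism of degree $2$ between smooth curves of genera $g_x$ and $g_y \ge 2$. Then
\begin{equation*}
s_X(2) \ge g_x-2g_y+1+\gon(Y),
\end{equation*}
and equality holds whenever $g_x \ge 6g_y-3+\gon(Y)$.
\end{maintheorem}

This contains \eqref{eq:shin-lower}. It also contains \eqref{eq:shin-upper}. Indeed, $\gon(Y) \le g_y+1$ by Riemann-Roch, so equality holds for all $g_x \ge 7g_y-2$, and $1+\gon(Y) \le -1+2\gon(Y)$ because $\gon(Y) \ge 2$.

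Here is the idea. The three coordinates of a plane model are sections of a rank two bundle on $Y$, so they satisfy a linear relation over $\CC(Y)$. In \S\ref{sec:lower} we get the lower bound by estimating the degrees of the coefficients. For the upper bound, write $X$ as $t^2=s$. An identity $s=a^2-cc'$ yields a quotient $(a+t)/c$ with few poles. In \S\ref{sec:upper} we obtain such an identity by perturbing the trivial one $0=(uv)^2-u^2v^2$. This represents $\eps^2 s$ for small $\eps \ne 0$, which is enough, since $\eps^2 s$ and $s$ define the same cover. The smallness of $\eps$ also makes it easy to see that the resulting map to $\PP^2$ is birational onto its image.

Both arguments use known ideas. Fuentes Garc\'ia~\cite[\S4]{Fuentes} used direct images of line bundles to bound the gonality and the Clifford index of a double cover from below. The passage from identities $s=a^2-cc'$ to divisors is that of Jacobi and Mumford~\cite[Ch.~IIIa]{Mumford} when $Y=\PP^1$. In general it is a case of the spectral correspondence of Hitchin and Beauville-Narasimhan-Ramanan~\cite{BNR}, in which $a^2-cc'$ is minus the determinant of a trace-free Higgs field. Closest to our method is the work of Nollau~\cite{Nollau-BN, Nollau-wobbly}. He produces special line bundles on general spectral curves from the dominance of such determinant maps, and in \cite[\S2]{Nollau-wobbly} he computes the differential at a nilpotent field. In our situation there is a nilpotent field at which the differential, after a correction for parity, is surjective. A homogeneous map which is a submersion at one of its zeros is onto, and this familiar observation lets us treat every cover rather than a general one. No result of these papers is used below.

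\subsection*{Notations and Conventions}

The \emph{gonality} $\gon(Y)$ is the least degree of a non-constant rational function on $Y$. We fix $f : X \to Y$ as in the Main Theorem, denote its involution by $\sigma$, and put
\begin{equation*}
k=\gon(Y), \qquad b=g_x-2g_y+1.
\end{equation*}
Tensor products of line bundles are written additively, and $H^i(D)$ means $H^i(Y,D)$. A section on $Y$ and its pull-back to $X$ are denoted by the same letter.

\section{Preliminaries}

We record two standard facts, with their proofs.

\subsection{Double covers}

If $L$ is a line bundle on $X$, then $f_{\ast}L$ is a vector bundle of rank $2$ on $Y$ with the same cohomology. Riemann-Roch gives $\deg f_{\ast}L+2(1-g_y)=\deg L+1-g_x$, that is,
\begin{equation}\label{eq:degree}
\deg f_{\ast}L=\deg L-b.
\end{equation}
The involution splits $f_{\ast}\OO_X$ into its invariant part $\OO_Y$ and an anti-invariant line bundle, which we call $-B$. By \eqref{eq:degree}, $\deg B=b$. The inclusion of $-B$ in $f_{\ast}\OO_X$ corresponds to a non-zero section $t \in H^0(X,f^{\ast}B)$ with $\sigma^{\ast}t=-t$. Its square is invariant, so
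\begin{equation*}
t^2=s \quad \text{for some non-zero } s \in H^0(2B).
\end{equation*}

\subsection{Multiplication of sections}

The next lemma is a form of the base-point-free pencil trick.

\begin{lemma}\label{lemma:koszul}
Let $D, D_1, D_2$ be line bundles on $Y$, and let $e_1 \in H^0(D_1)$ and $e_2 \in H^0(D_2)$ have no common zero. If $H^1(D-D_1-D_2)=0$, then
\begin{equation*}
H^0(D)=e_1H^0(D-D_1)+e_2H^0(D-D_2).
\end{equation*}
\end{lemma}

\begin{proof}
Take cohomology in the exact sequence
\begin{equation*}
0 \to D-D_1-D_2 \xrightarrow{(e_2,\,-e_1)} (D-D_1)\oplus(D-D_2) \xrightarrow{(e_1,\,e_2)} D \to 0. \qedhere
\end{equation*}
\end{proof}

\section{Simple nets on double covers}\label{sec:lower}

We begin with the lower bound.

\begin{theorem}\label{theorem:lower}
Every plane model of $X$ has degree at least $b+k$.
\end{theorem}

\begin{proof}
A plane model of degree $d$ is given by three sections $e_0,e_1,e_2$ of a line bundle $L$ of degree $d$ on $X$. They are linearly independent over $\CC$, since $X$ is not rational. Their ratios generate $\CC(X)$, so we may assume that $e_1/e_0 \notin \CC(Y)$. Regard the $e_i$ as sections of $f_{\ast}L$. Then $e_0,e_1$ form a basis of its generic fiber, and Cramer's rule gives
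\begin{equation*}
e_2=r_0e_0+r_1e_1, \qquad r_0=\frac{e_2\wedge e_1}{e_0\wedge e_1}, \qquad r_1=\frac{e_0\wedge e_2}{e_0\wedge e_1}.
\end{equation*}
By linear independence, one of $r_0,r_1 \in \CC(Y)$ is not constant. It is a quotient of two sections of $\det f_{\ast}L$, which has degree $d-b$ by \eqref{eq:degree}. Hence $k \le d-b$.
\end{proof}

\section{Plane models attaining the lower bound}\label{sec:upper}

In this section we assume that $g_x \ge 6g_y-3+k$, or equivalently $b-k \ge 4g_y-2$. We first solve a quadratic equation on $Y$ (Proposition~\ref{proposition:identity}), and then read off a plane model of $X$ from the solution (Theorem~\ref{theorem:upper}).

Fix a morphism $\psi : Y \to \PP^1$ of degree $k$ and put $A=\psi^{\ast}\OO_{\PP^1}(1)$. If $b-k$ is even, put $W=\OO_Y$ and $w=1$. If $b-k$ is odd, choose a zero $p$ of $s$, put $W=\OO_Y(p)$, and let $w \in H^0(W)$ be a section with divisor $p$. In both cases $s/w \in H^0(2B-W)$, and $B-A-W$ has even degree. As $\Pic^0(Y)$ is divisible, there is a line bundle $N$ with
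\begin{equation*}
B=2N+A+W, \qquad \deg N=\left\lfloor \frac{b-k}{2} \right\rfloor \ge 2g_y-1.
\end{equation*}
By Riemann-Roch, $H^0(N) \ne 0$ and $H^1(N)=H^1(N+A)=0$. Moreover $N+A$ is very ample, because its degree is at least $2g_y+1$.

Choose a non-zero $v \in H^0(N)$. Write $\psi=(x_0:x_1)$ with $x_0,x_1 \in H^0(A)$, choosing the coordinates on $\PP^1$ so that $x_1$ has $k$ distinct zeros $y_1,\dotsc,y_k$, none of which is a zero of $sv$. Finally, choose $u \in H^0(N+A)$ so that
\begin{enumerate}[(a)]
\item $u$ and $wv$ have no common zero;
\item the rational function $u/(vx_0)$ takes distinct values at $y_1,\dotsc,y_k$.
\end{enumerate}
This is possible: since $N+A$ is very ample, these conditions exclude only finitely many hyperplanes of $H^0(N+A)$.

\begin{proposition}\label{proposition:identity}
For all sufficiently small $\eps \in \CC$ there are sections
\begin{equation*}
\alpha \in H^0(2N+A), \qquad \beta \in H^0(2N+2A), \qquad \gamma \in H^0(2N+W),
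\end{equation*}
depending on $\eps$, such that
\begin{equation}\label{eq:identity}
(w\alpha)^2-w\beta\gamma=\eps^2 s
\end{equation}
and $(\alpha,\beta,\gamma) \to (uv,\,u^2,\,wv^2)$ as $\eps \to 0$.
\end{proposition}

\begin{proof}
The formula $q(\alpha,\beta,\gamma)=w\alpha^2-\beta\gamma$ defines a polynomial map
\begin{equation*}
q : H^0(2N+A)\oplus H^0(2N+2A)\oplus H^0(2N+W) \to H^0(4N+2A+W),
\end{equation*}
whose target is $H^0(2B-W)$. It vanishes at $(uv,u^2,wv^2)$, where its differential is
\begin{equation*}
(\dot\alpha,\dot\beta,\dot\gamma) \mapsto wv\,(2u\dot\alpha-v\dot\beta)-u^2\dot\gamma.
\end{equation*}
By (a) and the vanishing of $H^1(N)$ and $H^1(N+A)$, Lemma~\ref{lemma:koszul} applies to the pairs $(wv,u^2)$ and $(u,v)$, and gives respectively
\begin{align*}
H^0(4N+2A+W) &= wv\,H^0(3N+2A)+u^2H^0(2N+W),\\
H^0(3N+2A) &= u\,H^0(2N+A)+v\,H^0(2N+2A).
\end{align*}
So the differential is surjective. By the implicit function theorem, $q$ has a holomorphic right inverse near $0$ which sends $0$ to $(uv,u^2,wv^2)$. Let $(\alpha,\beta,\gamma)$ be its value at $\eps^2 s/w$.
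\end{proof}

\begin{theorem}\label{theorem:upper}
If $g_x \ge 6g_y-3+k$, then $X$ has a plane model of degree at most $b+k$.
\end{theorem}

\begin{proof}
Take a small $\eps \ne 0$ and $\alpha,\beta,\gamma$ as in Proposition~\ref{proposition:identity}. Since $\gamma$ is close to $wv^2$, it does not vanish at any $y_i$. Now $w\alpha \in H^0(B)$ and $\gamma \in H^0(B-A)$, so
\begin{equation*}
z=\frac{w\alpha+\eps t}{\gamma} \qquad\text{and}\qquad z'=\sigma^{\ast}z=\frac{w\alpha-\eps t}{\gamma}
\end{equation*}
are rational sections of $f^{\ast}A$. Consider the morphism $\phi=(x_0:x_1:z) : X \to \PP^2$.

\smallskip
\textit{Claim 1. The image of $\phi$ has degree at most $b+k$.}
Let $Q$ be the divisor of poles of $z$, so that $\sigma^{\ast}Q$ is that of $z'$. By \eqref{eq:identity} we have $\gamma zz'=w\beta$. Hence $\gamma$, $\gamma z$, $\gamma z'$ and $\gamma zz'$ are all regular. At each point of $X$, one of $1,z,z',zz'$ has pole order equal to the multiplicity of $Q+\sigma^{\ast}Q$ at that point. Therefore
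\begin{equation*}
Q+\sigma^{\ast}Q \le f^{\ast}\divi(\gamma),
\end{equation*}
and so $\deg Q \le \deg(B-A)=b-k$. Thus $\phi$ is given by three regular sections of $f^{\ast}A+\OO_X(Q)$, a line bundle of degree at most $2k+(b-k)=b+k$.

\smallskip
\textit{Claim 2. If $\eps \ne 0$ is small enough, then $\phi$ is birational onto its image.}
The function $x_1/x_0$ has degree $2k$ on $X$, and its zeros are the points $P_i,\sigma(P_i)$ over $y_i$, for $i=1,\dotsc,k$. The values of $z/x_0$ at $P_i$ and $\sigma(P_i)$ are finite and differ by
\begin{equation*}
\frac{2\eps t}{\gamma x_0}(P_i),
\end{equation*}
which is not zero because $s(y_i) \ne 0$. As $\eps \to 0$, both values tend to the value of $u/(vx_0)$ at $y_i$. By (b), it follows that for small $\eps \ne 0$ the function $z/x_0$ takes $2k$ distinct values on the zeros of $x_1/x_0$.

Let $\Gamma$ be the normalization of $\phi(X)$, and let $n$ be the degree of $X \to \Gamma$. Both functions come from $\Gamma$, so $x_1/x_0$ has at least $2k$ distinct zeros on $\Gamma$. Its degree on $\Gamma$ is $2k/n$. Hence $n=1$.
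\end{proof}

Since $b+k=g_x-2g_y+1+\gon(Y)$, Theorems~\ref{theorem:lower} and~\ref{theorem:upper} together prove the Main Theorem.

\begin{remark}
For each $Y$ and each $g_x \ge 4g_y-1$, Shin~\cite[Theorem~4.1]{Shin} gives a double cover attaining the lower bound, and in \cite[Remark~3.9(b)]{Shin} asks for one which does not attain it. By the Main Theorem there is none with $g_x \ge 6g_y-3+\gon(Y)$. We do not claim that this threshold is optimal.
\end{remark}

\end{document}
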